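# Unbounded parameters and nested updates in parametric timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The EF-emptiness problem asks whether a location of a parametric timed automaton is unreachable under every parameter valuation. André, Lime and Ramparison proved it PSPACE-complete, with exact synthesis of the rational valuations, under two conditions: the parameters are bounded, and every edge that mentions a parameter updates all clocks. We remove the first condition and determine how far the second can be weakened.

With unbounded parameters the problem is still PSPACE-complete and synthesis is still exact, even if we require only one total update per parametric cycle. Decidability and exact synthesis then extend to *nested* automata, which need no total update. This class contains every automaton whose sets of updated clocks form a chain, with any number of clocks and parameters and with arbitrary guards. Finally, using a recent theorem of Tan and Wang, we classify all monotone restrictions on the sets of clocks that edges update. Such a restriction gives decidability exactly when each set allowed on parametric edges is comparable, under inclusion, with every allowed set.

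## 1. Introduction

Timed automata (TAs) [AD94] describe real-time systems by means of clocks, which are compared with constants and reset along edges. Their reachability problem is PSPACE-complete. When some constants have yet to be chosen, one replaces them with parameters and obtains parametric timed automata (PTAs) [AHV93]. One then wants to know whether any valuation makes a location reachable (EF-emptiness), and which valuations do (synthesis).

EF-emptiness is undecidable for PTAs [AHV93], even with a single bounded rational parameter [Mil00]. Positive results therefore restrict the number of parametric clocks [AHV93, BBLS15, BO17, GH21], the direction in which parameters are compared [HRSV02], or the updates.

The last approach is that of reset-PTAs [ALR22] and of their extension with parametric updates, the R-U2P-PTAs of André, Lime and Ramparison [ALR21]. In an R-U2P-PTA, an edge that mentions a parameter must update every clock. The main theorem of [ALR21] states that EF-emptiness is PSPACE-complete for this class, and that exact synthesis is possible, provided the parameters occurring in guards are bounded.

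### 1.1. Contribution

We strengthen this theorem in three steps.

1. **No bound on the parameters.** EF-emptiness is PSPACE-complete for R-U2P-PTAs with unbounded rational parameters, and exact synthesis can be done in polynomial working space (Theorem 5.2 and Corollary 5.3). This holds for the larger class of *cycle-reset* automata. For this class we also decide time-bounded reachability and unavoidability, both left open in [ALR21].

2. **No total update.** It is enough that every parametric cycle has an edge updating all the clocks *that this cycle updates*. For these *nested* automata, EF-emptiness is decidable and exact synthesis is possible, again with unbounded rational parameters (Theorem 6.6).

3. **The limit.** We classify all monotone policies on the sets of clocks that parametric and non-parametric edges may update (Theorem 7.3). Each policy is covered by one of the two results above or is undecidable. In particular, exempting a single clock from the condition of [ALR21] gives undecidability, even for bounded parameters.

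Parameter regions cannot give the first result, since infinitely many valuations must now be told apart. We describe runs by arithmetic formulas instead. The main difficulty lies in the second result, where loops of parametric duration sit inside one another. We show that the iterations of a loop can always be given boundedly many distinct durations, with a bound that does not depend on the valuation.

### 1.2. Related work

The reachability relation of a TA is definable in mixed linear arithmetic [CJ99, QSW17, FQSW20]. Lemma 4.2 is a polynomial-space form of this fact. Its proof takes clock memorisation and the counting of integer crossings from [FQSW20]. It combines them with a path decomposition familiar from Parikh images [KT10] and a counting argument of Eisenbrand and Shmonin [ES06].

Exact synthesis over unbounded rational parameters was known for one-clock PTAs [ALM20], which are cycle-reset, and for a class based on upper-bound invariants [ALR19]. The requirement of one total reset per cycle, and the name "cycle-reset", come from work on stochastic hybrid systems [BBR+22].

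The link between PTAs and divisibility goes back to [AHV93]. The result closest to Theorem 6.6 is due to André, Arcile and Lefaucheux [AAL24]. They express the execution times of one-clock PTAs with integer parameters using divisibility, which corresponds to one level of nesting. To handle any depth, we start from the midpoint argument of [ES06] for the integer points of a convex set. We isolate the property it uses and show that this property is preserved by iteration.

Tan and Wang [TW26] recently proved undecidability for two clocks and two integer parameters. Barros, Cadilhac and Pérez [BCP26] proved that existential Presburger arithmetic with divisibility is NEXPTIME-complete. We use these two preprints only for the lower bounds of Section 7.

### 1.3. Outline

Section 2 fixes notation and Section 3 defines the two classes. Section 4 decomposes runs. Sections 5 and 6 prove the decidability results, Section 7 classifies update policies, and Section 8 lists open questions.

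## 2. Preliminaries

Let $X$ be a set of $H$ clocks and $P=\{p_1,\dots,p_M\}$ a set of parameters. A clock valuation is a map $w:X\to\mathbb R_{\ge0}$, and $w+t$ adds $t$ to every clock. A parameter valuation is a map $v:P\to\mathbb Q_{\ge0}$.

A *term* is an expression $a_0+\sum_i a_ip_i$ with integer coefficients written in binary. A *guard* is a conjunction of *atoms* $x\bowtie\theta$, where $x$ is a clock, $\theta$ is a term and ${\bowtie}\in\{<,\le,=,\ge,>\}$. An *update* is a partial map from clocks to terms with non-negative coefficients.

**Definition 2.1 (U2P-PTA).** An *update-to-parameter PTA*, or simply an *automaton*, is a tuple $\mathcal A=(L,\ell_0,X,P,E)$. Here $L$ is a finite set of locations, $\ell_0\in L$, and $E$ is a finite set of edges $(\ell,g,u,\ell')$ with $g$ a guard and $u$ an update. An edge is *total* if it updates every clock. The automaton is *parameter-free* if all its terms are constant.

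In [ALR21] each term is a single constant or parameter, and edges also carry actions, which play no role here. An *R-U2P-PTA* is such an automaton in which every edge mentioning a parameter is total.

**Definition 2.2 (semantics).** Given $v$, the states of $v(\mathcal A)$ are the pairs $(\ell,w)$, and the initial state is $(\ell_0,\vec0)$. There are two kinds of *steps*.

- A delay $t\ge0$ leads from $(\ell,w)$ to $(\ell,w+t)$.
- An edge $(\ell,g,u,\ell')$ with $w\models v(g)$ leads from $(\ell,w)$ to $(\ell',w')$. Here $w'(x)=v(u(x))$ if $u(x)$ is defined, and $w'(x)=w(x)$ otherwise.

A *run* is a sequence of consecutive steps, finite unless stated otherwise. Its *duration* is the sum of its delays.

We write $R^{\mathcal A}_{\ell,\ell'}(v,w,t,w')$ if $v(\mathcal A)$ has a run of duration $t$ from $(\ell,w)$ to $(\ell',w')$. Put
$$\mathsf{EF}(\mathcal A,\ell)=\{v\mid \exists t,w'\ \ R^{\mathcal A}_{\ell_0,\ell}(v,\vec 0,t,w')\}.$$

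> **EF-emptiness problem**
> INPUT: an automaton $\mathcal A$ and a location $\ell$.
> PROBLEM: is $\mathsf{EF}(\mathcal A,\ell)$ empty?

By *exact synthesis* we mean computing a formula for $\mathsf{EF}(\mathcal A,\ell)$ in a logic that has decidable satisfiability and is closed under conjunction with linear constraints. We use two such logics.

*Mixed linear arithmetic* is the first-order theory of $(\mathbb R,+,<,0,1,\mathbb Z)$. It is decidable, and every non-empty set definable in it has a rational point [Wei99].

A *linear system* is a conjunction of linear equalities and inequalities with integer coefficients and of constraints $z\in\mathbb Z$, in which some variables may be existentially quantified. Satisfiability of linear systems is in NP. Indeed, write each variable as an integer plus a number in $[0,1)$. For each constraint, guess where the contribution of the fractional parts lies relative to the integers. What remains is an integer program and an independent linear program.

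A *divisibility formula* is built with $\wedge$, $\vee$ and $\exists$ from linear constraints and from atoms $\beta\in\mathbb N\alpha$, where $\alpha$ and $\beta$ are linear expressions with integer coefficients. Its variables range over $\mathbb Q$.

**Fact 2.3.** The existential theory of $(\mathbb Z,+,<,0,1,\mid)$ is decidable [Bel76, Lip78]. It is in NEXPTIME [LOW15] and is NEXPTIME-hard [BCP26].

**Lemma 2.4 (divisibility over the rationals).** *Satisfiability of divisibility formulas is decidable in NEXPTIME.*

*Proof.* Introduce a variable $D\ge1$ and multiply the constant part of every linear expression by $D$. All atoms are now invariant under scaling by a positive factor. By clearing denominators, the original formula has a rational solution if and only if the new one has an integer solution. For integers, $\beta\in\mathbb N\alpha$ holds if and only if $\alpha\mid\beta$ and either $\alpha,\beta\ge0$ or $\alpha,\beta\le0$. Fact 2.3 applies. ∎

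## 3. Two decidable subclasses of U2P-PTAs

A *cycle* is a non-empty closed sequence of consecutive edges. It need not be simple. For a set or sequence $F$ of edges, let $\mathrm{upd}(F)$ be the set of clocks updated by some edge of $F$.

We call $F$ *parametric* if some clock of $\mathrm{upd}(F)$ is compared with, or updated to, a non-constant term on an edge of $F$. Thus comparing a parameter with a clock that $F$ never updates does not make $F$ parametric.

**Definition 3.1.** An automaton is

1. *cycle-reset* if every parametric cycle contains a total edge;
2. *nested* if every parametric cycle $\gamma$ contains an edge that updates all of $\mathrm{upd}(\gamma)$.

Every R-U2P-PTA is cycle-reset, and so is every one-clock or acyclic automaton. Every cycle-reset automaton is nested. So is every automaton whose sets of updated clocks are totally ordered by inclusion, whatever its guards.

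A *component* is the set, possibly empty, of edges inside one strongly connected component of the location graph. We write $\mathcal A^\circ$ for $\mathcal A$ without its total edges. A non-empty component is the edge set of a cycle. Hence $\mathcal A$ is cycle-reset exactly when no component of $\mathcal A^\circ$ is parametric.

Nestedness can also be checked in polynomial time. While there is a parametric component $C$, delete the edges of $C$ that update all of $\mathrm{upd}(C)$, and reject if there are none.

For a set $G$ of numbers, let $G^*$ be the set of finite sums of elements of $G$, including the empty sum $0$.

**Example 3.2.** Take a location with the loop $(x=1;\ x:=0)$ and an exit edge $(x=0\wedge y=p;\ x,y:=0)$. This is an R-U2P-PTA, and the exit can be taken exactly when $p\in\mathbb N$. With unbounded parameters, finite unions of polyhedra therefore no longer suffice for synthesis.

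**Example 3.3.** Suppose jobs last $p_1$ or $p_2$, are grouped into slots lasting between $q_1$ and $q_2$, and the slots must fill a frame of length $r$. Take a location with the loops
$$(x=p_1;\ x:=0),\qquad(x=p_2;\ x:=0),\qquad(x=0\wedge q_1\le y\le q_2;\ x,y:=0)$$
and an exit edge guarded by $y=0\wedge z=r$. This automaton is nested, has three parametric clocks, and has no total edge. The exit can be taken exactly when
$$r\in\big(\{p_1,p_2\}^*\cap[q_1,q_2]\big)^*.$$
The automaton of [AHV93, Fig. 1], which [ALR21] gives as an example outside its class, is also nested.

## 4. Decomposition of runs

### 4.1. Paths and cycles

**Lemma 4.1 (short paths and short cycles).** *Consider a directed graph with at most $n$ nodes. The arcs of any path from $s$ to $f$, counted with multiplicity, can be partitioned into a path $\pi$ from $s$ to $f$ of length less than $n^2$ and cycles of length at most $n$, each passing through a node of $\pi$. Conversely, any such path and cycles can be merged into one path from $s$ to $f$.*

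*Proof.* Number the positions of the path from $0$, and suppose its length is at least $n^2$. At most $n-1$ positive positions are first visits to a node. So for some $j<n$, the block $\{jn+1,\dots,jn+n\}$ contains no first visit.

Two of the positions $jn,\dots,jn+n$ carry the same node. Removing the cycle between them does not change the set of visited nodes. Repeat until the length is less than $n^2$. For the converse, insert each cycle at one of its nodes on $\pi$. ∎

### 4.2. Parameter-free automata

**Lemma 4.2 (reachability relation in polynomial space).** *There is a nondeterministic polynomial-space procedure with the following property. Given a parameter-free automaton $\mathcal B$ and locations $\ell,\ell'$, each accepting branch outputs a linear system of polynomial size with free variables $(w,t,w')$. The union of the sets defined by these systems is $R^{\mathcal B}_{\ell,\ell'}$.*

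*Proof.* The integer parts of the clocks are the weights of paths in a region graph of exponential size. Each such weight is obtained from one short path and polynomially many short cycles, which can be guessed on the fly. The details are in Appendix A. ∎

### 4.3. Phases

Let $C$ be a component of an arbitrary automaton $\mathcal A$, and put $Y=\mathrm{upd}(C)$. We call the clocks of $X\setminus Y$, and the atoms on them, *outer*. For $F\subseteq C$, let $\mathcal A[C,F]$ be the automaton with clocks $Y$ and edges $F$, with the outer atoms erased.

**Definition 4.3 (phase).** A tuple $(v,w,t,w')$ is a *$(C,F)$-phase from $\ell$ to $\ell'$* if

1. $R^{\mathcal A[C,F]}_{\ell,\ell'}(v,w|_Y,t,w'|_Y)$ holds;
2. $w'(x)=w(x)+t$ for every outer clock $x$;
3. under $v$, both $w$ and $w'$ satisfy every outer atom of every edge of $F$.

**Lemma 4.4 (decomposition into phases).** *Let $a$ be the number of atoms in $\mathcal A$.*

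1. *Every phase from $\ell$ to $\ell'$ belongs to $R^{\mathcal A}_{\ell,\ell'}$.*
2. *Every run is a concatenation of at most $|L|(4a+2)$ pieces. Each piece is a single step, or a run whose endpoints and duration form a phase.*

*Proof.* (1) An atom is satisfied on an interval of values of its clock. So the outer atoms of $F$ hold at every time in $[0,t]$, and the run of $\mathcal A[C,F]$ lifts to $\mathcal A$.

(2) A run passes through at most $|L|$ strongly connected components. While it stays in one, with edge set $C$, the outer clocks never decrease. Each outer atom therefore changes its truth value at most twice.

Isolate the at most $2a$ steps at which such a change occurs. On each of the at most $2a+1$ remaining parts, all outer atoms have constant truth values. Let $F$ be the set of edges used in such a part. Every outer atom of $F$ holds somewhere in the part, hence at both its ends. So the part gives a $(C,F)$-phase. One more step leaves the component. ∎

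## 5. EF-emptiness and synthesis with unbounded parameters

**Proposition 5.1.** *Given a cycle-reset automaton $\mathcal A$ and locations $\ell,\ell'$, a nondeterministic polynomial-space procedure outputs linear systems of polynomial size whose union $\widetilde R$ has two properties:*

1. *$\widetilde R\subseteq R^{\mathcal A}_{\ell,\ell'}$;*
2. *if $(v,w,t,w')\in R^{\mathcal A}_{\ell,\ell'}$, then $(v,w,t',w')\in\widetilde R$ for some $t'\le t$.*

*Proof.* The state reached by a total edge depends only on that edge and on $v$. If a run takes a total edge twice, we can delete everything after the first occurrence, up to and including the second. This keeps both endpoints and does not increase the duration. It therefore suffices to describe runs that take each total edge at most once.

Such a run consists of at most $|E|$ total edges and at most $|E|+1$ runs of $\mathcal A^\circ$. By Lemma 4.4 applied to $\mathcal A^\circ$, it is a sequence of polynomially many single steps and phases.

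The procedure guesses this sequence, that is, its locations, its edges and its pairs $(C,F)$. It introduces existential variables for the intermediate clock valuations and for the durations, whose sum is $t$. A single step is a linear system in these variables and the parameters. So are conditions 2 and 3 of Definition 4.3.

No component $C$ of $\mathcal A^\circ$ is parametric, so each $\mathcal A^\circ[C,F]$ is parameter-free. For condition 1, the procedure therefore calls Lemma 4.2. It outputs the conjunction of all these systems. Every solution describes a run, by Lemma 4.4(1). ∎

**Theorem 5.2.** *With parameters ranging over all of $\mathbb Q_{\ge0}$, EF-emptiness is PSPACE-complete for R-U2P-PTAs and for cycle-reset automata. This remains true if the input also contains*

- *a linear system restricting the parameters, for instance to bounded or integer values;*
- *a term that bounds the duration of the run from above, strictly or not.*

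*Proof.* Run the procedure of Proposition 5.1 from $\ell_0$ to the target. Add $w=\vec0$, $v\ge0$ and the optional constraints, and test the resulting linear system for satisfiability. If it has a solution, it has a rational one. Non-emptiness is thus in NPSPACE, which equals PSPACE and is closed under complement. Hardness holds already for TAs [AD94]. ∎

**Corollary 5.3.** *For a cycle-reset automaton, $\mathsf{EF}(\mathcal A,\ell)$ is defined by a disjunction of at most exponentially many linear systems of polynomial size. These systems can be listed in polynomial working space.*

*Proof.* Enumerate all strings up to the polynomial bound on the size of the systems built in the proof of Theorem 5.2. For each string, decide in polynomial space whether some branch produces it. ∎

Call a run *maximal* if it takes infinitely many edges, or if no edge can be taken, after any delay, from the state reached by its last edge (from its first state, if it takes no edge). Let $\mathsf{AF}(\mathcal A,\ell)$ be the set of valuations for which every maximal run from the initial state visits $\ell$.

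**Corollary 5.4.** *For a cycle-reset automaton, $\mathsf{EF}(\mathcal A,\ell)$ and $\mathsf{AF}(\mathcal A,\ell)$ are effectively definable in mixed linear arithmetic. Emptiness and universality of both sets are decidable.*

*Proof.* For $\mathsf{EF}$ this follows from Corollary 5.3. A maximal run avoiding $\ell$ ends in a deadlock, repeats a total edge, or ends with an infinite phase. Appendix B shows that each of the three cases is definable. ∎

## 6. EF-emptiness and synthesis with nested updates

In a nested automaton, the time spent in a loop may be measured by a clock that the loop does not update. Repetitions can then no longer be deleted. We first describe them with a star operator, and then eliminate it.

In this section all delays, clock values and variables are rational. This loses nothing. If $v,w,t,w'$ are rational, the delays of a run along a fixed sequence of edges are the solutions of finitely many linear constraints with rational coefficients, so they can be chosen rational. Likewise, the witnesses of a linear system can be chosen rational when its free variables are. Lemmas 4.2 and 4.4 therefore remain valid.

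### 6.1. Star formulas

We write $\mathbf p$ for the tuple of parameters. They are never quantified.

**Definition 6.1 (star formula).** *Star formulas* are built with $\wedge$, $\vee$ and $\exists$ from linear constraints, constraints $z\in\mathbb Z$, and atoms
$$t\in\{s\mid\psi(\mathbf p,s)\}^*.$$
Here $z$, $s$ and $t$ are variables other than the parameters, and $\psi$ is a star formula whose free variables are among $\mathbf p$ and $s$. The *height* of a formula is the nesting depth of its stars.

The restriction on the free variables of $\psi$ matters: once the valuation is fixed, each star is applied to a fixed set of numbers.

**Proposition 6.2.** *If $\mathcal A$ is nested and has $H$ clocks, then each $R^{\mathcal A}_{\ell,\ell'}$ is defined by a computable star formula of height at most $H$.*

*Proof.* Parameter-free automata are handled by Lemma 4.2, with height $0$. This includes the case $H=0$. We proceed by induction on $H$.

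*Runs without total edges.* Let $C$ be a component of $\mathcal A^\circ$ and let $F\subseteq C$. If $C$ is not parametric, then $\mathcal A^\circ[C,F]$ is parameter-free.

If $C$ is parametric, apply nestedness to a cycle through all its edges. Some edge of $C$ updates all of $\mathrm{upd}(C)$. That edge is not total, so $\mathcal A^\circ[C,F]$ has fewer than $H$ clocks. It is also nested, since each of its parametric cycles is a parametric cycle of $\mathcal A$ with the same updates. The induction hypothesis applies.

In both cases the $(C,F)$-phases are defined by a formula of height at most $H-1$. By Lemma 4.4, so are all the relations $R^{\mathcal A^\circ}$.

*Time between total edges.* For total edges $e$ and $f$, let $D_{e,f}(v)$ be the set of durations of the runs of $v(\mathcal A^\circ)$ that start in the state produced by $e$ and end in a state where $f$ is enabled. The starting state depends only on $e$ and $v$. Hence $s\in D_{e,f}(v)$ is defined by a formula of height at most $H-1$ whose only free variables are $\mathbf p$ and $s$.

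Consider the complete directed graph, with loops, whose nodes are the $n$ total edges. For a path $\pi=e_0\cdots e_k$ in this graph, put
$$D_\pi=D_{e_0,e_1}+\dots+D_{e_{k-1},e_k},$$
with $D_\pi=\{0\}$ if $k=0$. The set of possible times from an occurrence of $e$ to the same or a later occurrence of $f$ is the union of the $D_\pi$ over all paths from $e$ to $f$. By Lemma 4.1, it equals
$$\Delta_{e,f}=\bigcup_{\pi}\Big(D_\pi+\big(\textstyle\bigcup_{\gamma}D_\gamma\big)^*\Big).$$
Here $\pi$ ranges over the paths from $e$ to $f$ of length less than $n^2$, and $\gamma$ over the cycles of length at most $n$ through a node of $\pi$. Both unions are finite, so $\Delta_{e,f}$ is defined by a star formula of height at most $H$.

*All runs.* A run of $\mathcal A$ is either a run of $\mathcal A^\circ$, or has a first total edge $e$ and a last total edge $f$. In the second case it consists of three parts:

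- a run of $\mathcal A^\circ$ ending in a state where $e$ is enabled;
- a middle part with duration in $\Delta_{e,f}$;
- a run of $\mathcal A^\circ$ from the state produced by $f$.

Conversely, any three such parts can be concatenated. A finite disjunction over $e$ and $f$ gives the required formula. ∎

### 6.2. Elimination of stars

The sets defined by star formulas are not convex. They do keep the following consequence of convexity.

**Definition 6.3 (tame set).** A set $T\subseteq\mathbb Q^m$ is *$N$-balanced* if

1. $T\subseteq\frac1D\mathbb Z^m$ for some integer $D\ge1$;
2. $T$ can be coloured with at most $N$ colours so that the midpoint of any two points of the same colour lies in $T$.

A set $S\subseteq\mathbb Q^m$ is *$N$-tame* if every finite subset of $S$ is contained in an $N$-balanced subset of $S$.

Nothing is required of the colour of the midpoint.

**Lemma 6.4 (stability of tameness).** *From a star formula $\varphi(\mathbf p,z_1,\dots,z_m)$ one can compute an integer $N$ such that, for every valuation $v$, the set $S=\{\mathbf z\in\mathbb Q^m\mid\varphi(v,\mathbf z)\}$ is $N$-tame.*

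*Proof.* We use induction on $\varphi$. Fix $v$ and a finite set $S_0\subseteq S$, and let $D$ be a common denominator of the coordinates of the points of $S_0$. In each case we build a balanced set $T$ with $S_0\subseteq T\subseteq S$.

*Linear constraint.* Take $T=S\cap\frac1D\mathbb Z^m$ and colour $\mathbf z$ by $D\mathbf z\bmod2$. The midpoint of two points of the same colour lies in $\frac1D\mathbb Z^m$. It lies in $S$ because $S$ is convex. So $N=2^m$ works.

*Constraint $z_i\in\mathbb Z$.* Do the same, and add the parity of $z_i$ to the colour. So $N=2^{m+1}$ works.

*Conjunction.* Let $S=S_1\cap S_2$. Choose $N_j$-balanced sets $T_j$ with $S_0\subseteq T_j\subseteq S_j$. Colour $T=T_1\cap T_2$ by pairs of colours. So $N=N_1N_2$ works.

*Disjunction.* Let $S=S_1\cup S_2$. Choose $N_j$-balanced sets $T_j$ with $S_0\cap S_j\subseteq T_j\subseteq S_j$, and put $T=T_1\cup T_2$. Use the first colouring on $T_1$ and the second, with new colours, on $T_2\setminus T_1$. So $N=N_1+N_2$ works.

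*Existential quantifier.* Here $S$ is the projection of an $N$-tame set $S'$. Lift each point of $S_0$ to $S'$, and choose an $N$-balanced set $T'\subseteq S'$ containing the lifts. Let $T$ be the projection of $T'$. Give each point of $T$ the colour of one chosen preimage in $T'$. Projection preserves midpoints, so the same $N$ works.

*Star.* Suppose first that $m=1$, so that $S=G^*$ with $G\subseteq\mathbb Q$ an $N'$-tame set. Write each element of $S_0$ as a sum of elements of $G$. Choose an $N'$-balanced set $T'\subseteq G$ containing all these summands, and put $T=(T')^*$. Then $S_0\subseteq T\subseteq S$, and a common denominator for $T'$ is one for $T$.

For each $a\in T$, fix one expression of $a$ as a sum of elements of $T'$. Colour $a$ by the vector in $\{0,1\}^{N'}$ that records, for each colour of $T'$, the parity of the number of summands of that colour.

Suppose $a$ and $b$ receive the same vector. Their two lists of summands together contain each colour an even number of times. So they can be split into pairs $(g_i,g_i')$ of equal colour, and
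$$\frac{a+b}2=\sum_i\frac{g_i+g_i'}2\in(T')^*=T .$$
Hence $2^{N'}$ colours suffice.

If $m>1$, the other coordinates are unconstrained. Let them range over $\frac1D\mathbb Z$, and add their parities to the colour as in the first case. So $N=2^{N'+m-1}$ works.

In every case $N$ depends neither on $v$ nor on $S_0$. ∎

The next lemma is the midpoint argument of [ES06], stated for tame sets.

**Lemma 6.5 (few distinct summands).** *If $G\subseteq\mathbb Q$ is $N$-tame, then every $t\in G^*$ is a sum of elements of $G$ that take at most $N$ distinct values.*

*Proof.* Write $t$ as a sum of $k$ elements of $G$. Choose an $N$-balanced set $T\subseteq G\cap\frac1D\mathbb Z$ containing them. Among the tuples $(g_1,\dots,g_k)\in T^k$ with sum $t$, take one that minimises $\sum_i g_i^2$. The minimum exists because these sums lie in $D^{-2}\mathbb N$.

Suppose $g_i\ne g_j$ have the same colour. Replacing both by their midpoint gives another tuple in $T^k$ with sum $t$. It lowers the sum of squares by $(g_i-g_j)^2/2$, a contradiction. So distinct entries have distinct colours. ∎

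### 6.3. Decidability

**Theorem 6.6.** *Given a nested automaton $\mathcal A$ and a location $\ell$, one can compute a divisibility formula that defines $\mathsf{EF}(\mathcal A,\ell)$. Hence EF-emptiness is decidable, and exact synthesis is possible, with unbounded rational parameters. The same holds when the parameters are restricted by a linear system, in particular when they are integers. For each fixed number of clocks, the procedure takes elementary time.*

*Proof.* By Proposition 6.2, $\mathsf{EF}(\mathcal A,\ell)$ is defined by a star formula. Consider an outermost atom $t\in\{s\mid\psi(\mathbf p,s)\}^*$, and let $N$ be the integer that Lemma 6.4 gives for $\psi$. By Lemma 6.5, for every valuation this atom is equivalent to
$$\exists t_1,\dots,t_N\ \Big(t=\sum_{i=1}^Nt_i\ \wedge\ \bigwedge_{i=1}^N\big(t_i=0\ \vee\ \exists s\,(\psi(\mathbf p,s)\wedge t_i\in\mathbb Ns)\big)\Big).$$
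Each copy of $\psi$ is a star formula of smaller height, so we can continue inside it until no star remains. Finally, replace each constraint $z\in\mathbb Z$ with $z\in\mathbb N\cdot1\vee-z\in\mathbb N\cdot1$. The result is a divisibility formula. A linear system can be conjoined in the same way, and Lemma 2.4 decides satisfiability.

For the cost, each level of the induction in Proposition 6.2 multiplies the size of the formula by a factor at most exponential in the size of $\mathcal A$. The recurrences of Lemma 6.4 bound every $N$ by a tower of exponentials of height $O(H)$ in the size of that formula. Each of the at most $H$ rounds of elimination multiplies the size by a polynomial in the largest $N$. For fixed $H$, all these bounds are elementary. ∎

**Remark 6.7.** Adding a clock that is never updated keeps an automaton nested, whatever guards are put on that clock. So reachability in *exactly* $\theta$ time units, for a term $\theta$, is decidable for nested automata, and in particular for R-U2P-PTAs.

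## 7. Limits of decidability

The condition of [ALR21] prescribes which clocks an edge must update when it mentions a parameter. We now consider all monotone conditions of this kind.

**Definition 7.1 (update policy).** An *update policy* is a triple $(X,\mathcal U,\mathcal V)$ with $X$ finite and $\mathcal V\subseteq\mathcal U\subseteq2^X$. It is required to be *monotone*: if $A\in\mathcal V$, $B\in\mathcal U$ and $A\subseteq B$, then $B\in\mathcal V$.

An automaton with clocks $X$ *obeys* the policy if the set of clocks updated by each edge is in $\mathcal U$, and is in $\mathcal V$ whenever the edge mentions a parameter.

R-U2P-PTAs correspond to $\mathcal U=2^X$ and $\mathcal V=\{X\}$.

We use the following result [TW26, Theorem 1]. Consider automata with two clocks in which every edge has the form $(z=b;\ z:=0)$, where $z$ is a clock and $b$ is a natural number or a parameter. For these automata, it is undecidable whether some valuation with values in $\mathbb N$ makes a given location reachable. The equality guards force integer delays before each edge, so discrete and dense time agree.

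The reduction below uses two classical devices: a difference of clocks as a counter [BO17], and wrapping a clock at a constant [HKPV98].

**Proposition 7.2.** *EF-emptiness is undecidable for automata with two clocks $x,y$ and parameters in $[0,2]$, even under the following restrictions:*

- *every term is a single constant or parameter;*
- *every edge resets exactly one clock, to $0$;*
- *parameters are compared only with $x$, and only on edges that reset $x$.*

*Proof.* We store a number $r\in[0,2]$ as the value of $y$ when $x=0$. Each parameter $q$ has a companion parameter $\bar q$. We use three sequences of edges:
$$\begin{aligned}
\mathsf{add}(q)&:\ (x=q\wedge y\le2;\ x:=0),\\
\mathsf{sub}(q)&:\ (y=2;\ y:=0)\ (x=\bar q;\ x:=0),\\
\mathsf{test}(y\bowtie c)&:\ (x=0\wedge y\bowtie c;\ x:=0).
\end{aligned}$$
The first replaces $r$ with $r+q$, and is possible exactly when $r+q\le2$. The second replaces $r$ with $r+\bar q-2$, and is possible exactly when this is non-negative. The third tests $r$ without changing it.

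Let $\mathcal C$ be an automaton as in [TW26], with clocks $x',y'$. We take a parameter $\varepsilon$, and a parameter $q_b$ for each constant or parameter $b$ of $\mathcal C$. Our automaton begins with the following checks, each of which starts and ends with $r=0$.

1. For every $q$, the sequence $\mathsf{add}(q)\,\mathsf{sub}(q)\,\mathsf{test}(y=0)$ enforces $\bar q=2-q$. From then on, $\mathsf{sub}(q)$ subtracts $q$.
2. The sequence $\mathsf{add}(\varepsilon)\,\mathsf{test}(y>0)\,\mathsf{sub}(\varepsilon)$ enforces $\varepsilon>0$.
3. For a constant $b$, the sequence $\mathsf{add}(\varepsilon)^b\,\mathsf{sub}(q_b)\,\mathsf{test}(y=0)$ enforces $q_b=b\varepsilon$.
4. For a parameter $b$, the same sequence with a loop on $\mathsf{add}(\varepsilon)$ enforces $q_b\in\mathbb N\varepsilon$.

So $b\mapsto q_b/\varepsilon$ is an integer valuation of $\mathcal C$. The automaton then sets $r=1$ by $\mathsf{add}(1)$.

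Initially, and after each edge of $\mathcal C$, one of $x',y'$ is zero. Both are therefore determined by $\delta=y'-x'$. We maintain $r=1+\varepsilon\delta$ as follows.

- The edge $(x'=b;\ x':=0)$ can be taken exactly when $\delta+b\ge0$, and it changes $\delta$ to $\delta+b$. We replace it with $\mathsf{add}(q_b)\,\mathsf{test}(y\ge1)$.
- The edge $(y'=b;\ y':=0)$ can be taken exactly when $\delta-b\le0$, and it changes $\delta$ to $\delta-b$. We replace it with $\mathsf{sub}(q_b)\,\mathsf{test}(y\le1)$.

A run of the new automaton to the target thus gives a run of $\mathcal C$ under an integer valuation. Conversely, given a finite run of $\mathcal C$, choose a rational $\varepsilon\in(0,1]$ so small that $\varepsilon|\delta|\le1$ along the run and every $q_b$ is at most $1$. Then $r$ stays in $[0,2]$ and the simulation succeeds. ∎

**Theorem 7.3.** *Fix an update policy $(X,\mathcal U,\mathcal V)$. Exactly one of the following holds for the automata that obey it.*

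1. *$\mathcal V\subseteq\{\emptyset,X\}$. Then EF-emptiness is in PSPACE, and the sets $\mathsf{EF}(\mathcal A,\ell)$ are effectively definable in mixed linear arithmetic.*
2. *$\mathcal V\not\subseteq\{\emptyset,X\}$, and every member of $\mathcal V$ is comparable under inclusion with every member of $\mathcal U$. Then EF-emptiness is decidable in elementary time and is coNEXPTIME-hard. The sets $\mathsf{EF}(\mathcal A,\ell)$ are effectively definable by divisibility formulas, but not always in mixed linear arithmetic.*
3. *Some member of $\mathcal V$ is incomparable with some member of $\mathcal U$. Then EF-emptiness is undecidable, even for bounded parameters.*

*Proof.* The sets $\emptyset$ and $X$ are comparable with every set, so the three cases are exclusive and exhaustive.

(1) If $\emptyset\notin\mathcal V$, every edge mentioning a parameter is total. If $\emptyset\in\mathcal V$, monotonicity gives $\mathcal U=\mathcal V$, so every edge that updates a clock is total. In both cases the automata are cycle-reset, and Section 5 applies.

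(2) A parametric cycle has an edge whose updated set is in $\mathcal V$. Among the updated sets on the cycle that contain this set, choose a maximal one. It is in $\mathcal V$ by monotonicity, so it is comparable with all the others. By maximality it contains them. The automata are therefore nested, and Theorem 6.6 applies.

For the lower bounds we encode divisibility, following the idea of [AHV93]. Choose $A\in\mathcal V$ with $\emptyset\ne A\ne X$, and clocks $x\in A$ and $y\notin A$. All edges below reset exactly $A$.

For terms $\alpha,\beta$ and a fresh parameter $o$, consider the gadget with

- an entry edge guarded by $x=0\wedge y=o$;
- a loop guarded by $x=\alpha$;
- an exit edge guarded by $x=0\wedge y=o+\beta$.

When $o$ is the time of entry, the gadget can be crossed exactly if $\beta=0$, or $\alpha\ge0$ and $\beta\in\mathbb N\alpha$. A choice among the four gadgets for $(\pm\alpha,\pm\beta)$ tests whether $\beta$ is an integer multiple of $\alpha$. An edge guarded by $x=0\wedge x\bowtie\theta$ tests a linear constraint.

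Now take an existential sentence over $(\mathbb Z,+,<,0,1,\mid)$. Push negations to the atoms and remove them. For divisibility, use the fact that $\alpha\nmid\beta$ holds exactly when $\alpha=0\ne\beta$, or $\alpha\mid\beta-\rho$ for some integer $\rho$ with $0<\rho<|\alpha|$.

Write each variable as a difference of two parameters, and test that these are integers by the gadget with $\alpha=1$. Translate conjunction into sequential composition and disjunction into choice. Each gadget is entered at most once, so its parameter $o$ can be chosen as required. This is a polynomial reduction to non-emptiness, and Fact 2.3 gives the hardness claim.

A single gadget with $o$ replaced by $0$ defines $q\in\mathbb Np$. This relation is not definable in mixed linear arithmetic, since the first-order theory of $(\mathbb N,+,\mid)$ is undecidable [Rob49].

(3) Let $A\in\mathcal V$ and $B\in\mathcal U$ be incomparable. Choose $x\in A\setminus B$ and $y\in B\setminus A$. In the automata of Proposition 7.2, replace each reset of $x$ with a reset of $A$, and each reset of $y$ with a reset of $B$. The other clocks are never tested, so reachability is unchanged. The resulting automata obey the policy. ∎

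## 8. Conclusion and perspectives

The theorem of [ALR21] holds without any bound on the parameters, at the same complexity. Decidability and exact synthesis hold more generally when the updates on parametric cycles are nested. No monotone update policy beyond those covered by this condition is decidable.

We have not determined the exact complexity for nested automata. EF-emptiness is coNEXPTIME-hard with two clocks, while our upper bound is a tower whose height grows with the number of clocks. Theorem 7.3 also says nothing about policies that are not monotone, such as forbidding parametric edges to update any clock. Finally, the language preservation problem raised in [ALR21] is not addressed here.

## References

- [AAL24] É. André, J. Arcile, E. Lefaucheux. Execution-time opacity problems in one-clock parametric timed automata. FSTTCS 2024.
- [AD94] R. Alur, D. Dill. A theory of timed automata. *Theoret. Comput. Sci.* 126, 1994.
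- [AHV93] R. Alur, T. Henzinger, M. Vardi. Parametric real-time reasoning. STOC 1993.
- [ALM20] É. André, D. Lime, N. Markey. Language preservation problems in parametric timed automata. *Log. Methods Comput. Sci.* 16(1), 2020.
- [ALR19] É. André, D. Lime, M. Ramparison. On the expressive power of invariants in parametric timed automata. arXiv:1908.06633, 2019.
- [ALR21] É. André, D. Lime, M. Ramparison. Parametric updates in parametric timed automata. *Log. Methods Comput. Sci.* 17(2), 2021.
- [ALR22] É. André, D. Lime, O. H. Roux. Reachability and liveness in parametric timed automata. *Log. Methods Comput. Sci.* 18(1), 2022.
- [BBLS15] N. Beneš, P. Bezděk, K. G. Larsen, J. Srba. Language emptiness of continuous-time parametric timed automata. ICALP 2015.
- [BBR+22] P. Bouyer, T. Brihaye, M. Randour, C. Rivière, P. Vandenhove. Decisiveness of stochastic systems and its application to hybrid models. *Inform. and Comput.* 289, 2022.
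- [BCP26] I. Barros, M. Cadilhac, G. A. Pérez. NEXP-completeness of existential Presburger arithmetic with divisibility. arXiv:2606.14167, 2026.
- [Bel76] A. P. Bel'tyukov. Decidability of the universal theory of natural numbers with addition and divisibility. *Zap. Nauchn. Sem. LOMI* 60, 1976.
- [BO17] D. Bundala, J. Ouaknine. On parametric timed automata and one-counter machines. *Inform. and Comput.* 253, 2017.
- [BY03] J. Bengtsson, W. Yi. Timed automata: semantics, algorithms and tools. *Lectures on Concurrency and Petri Nets*, LNCS 3098.
- [CJ99] H. Comon, Y. Jurski. Timed automata and the theory of real numbers. CONCUR 1999.
- [ES06] F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34, 2006.
- [FQSW20] M. Fränzle, K. Quaas, M. Shirmohammadi, J. Worrell. Effective definability of the reachability relation in timed automata. *Inform. Process. Lett.* 153, 2020.
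- [GH21] S. Göller, M. Hilaire. Reachability in two-parametric timed automata with one parameter is EXPSPACE-complete. STACS 2021.
- [HKPV98] T. Henzinger, P. Kopke, A. Puri, P. Varaiya. What's decidable about hybrid automata? *J. Comput. System Sci.* 57, 1998.
- [HRSV02] T. Hune, J. Romijn, M. Stoelinga, F. Vaandrager. Linear parametric model checking of timed automata. *J. Log. Algebr. Program.* 52–53, 2002.
- [KT10] E. Kopczyński, A. W. To. Parikh images of grammars: complexity and applications. LICS 2010.
- [Lip78] L. Lipshitz. The Diophantine problem for addition and divisibility. *Trans. Amer. Math. Soc.* 235, 1978.
- [LOW15] A. Lechner, J. Ouaknine, J. Worrell. On the complexity of linear arithmetic with divisibility. LICS 2015.
- [Mil00] J. S. Miller. Decidability and complexity results for timed automata and semi-linear hybrid automata. HSCC 2000.
- [QSW17] K. Quaas, M. Shirmohammadi, J. Worrell. Revisiting reachability in timed automata. LICS 2017.
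- [Rob49] J. Robinson. Definability and decision problems in arithmetic. *J. Symb. Log.* 14, 1949.
- [TW26] H. Tan, X. Wang. Discrete-time reachability in parametric timed automata is undecidable with two clocks and two parameters. arXiv:2612.39773, 2026.
- [Wei99] V. Weispfenning. Mixed real-integer linear quantifier elimination. ISSAC 1999.

## Appendix A. Proof of Lemma 4.2

**Memorising the initial valuation.** Extend $\mathcal B$ to an automaton $\mathcal B'$ with a copy $\hat x$ of each clock $x$ and one more clock $\tau$. Add a new initial location. It has, for each $x$, a loop that resets $x$ and $\hat x$, and it has an edge to $\ell$ that resets $\tau$. The edges of $\mathcal B$ do not touch the new clocks.

On leaving the new location we have $x=\hat x$ for all $x$, and $\tau=0$. Any valuation $w$ of the original clocks can be produced there, by resetting them in decreasing order of $w(x)$. Let $S$ be the set of valuations with which $\mathcal B'$ reaches $\ell'$ from its initial state. Then
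$$R^{\mathcal B}_{\ell,\ell'}(w,t,w')\iff(w',\,w+t,\,t)\in S.\tag{1}$$
Let $m$ be the number of clocks of $\mathcal B'$. Let $K\ge1$ bound the absolute values of its constants.

**Shapes.** The *shape* of a valuation is the weak order of the number $0$ and the fractional parts of all $m$ clocks.

The valuations reachable along a fixed sequence of edges form a zone: a set defined by constraints $x\bowtie c$ and $x-y\bowtie c$ with $c\in\mathbb Z$ [BY03]. Two valuations with the same integer parts and the same shape satisfy the same such constraints. Hence membership in $S$ depends only on the integer parts and the shape.

**A weighted region graph.** A node records

- a location;
- the integer part of each clock, capped at $K+1$;
- a shape;
- a set of *frozen* clocks, which may no longer be updated.

There are at most $n=(|L|+1)(K+2)^m(m+1)^m2^m$ nodes. Arcs carry weights in $\{0,\dots,K\}^m$ and are of three kinds.

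1. If some clock has fractional part $0$, an arc represents a sufficiently small positive delay. Its weight is zero.
2. Otherwise, an arc represents the delay that brings the clocks with the largest fractional part to the next integer. Its weight is $1$ on those of these clocks that are frozen, and $0$ elsewhere.
3. An edge gives an arc if its guard holds, which the node determines, and it updates no frozen clock. The arc may freeze any of the clocks that the edge updates. Its weight is the new value on each newly frozen clock, and $0$ elsewhere.

Initial nodes describe the initial state of $\mathcal B'$, with any set of frozen clocks. Final nodes are at $\ell'$, with all clocks frozen.

Each arc can be executed from every state described by its source. So every path from an initial node is followed by some run. Along it, the accumulated weight on a clock equals the integer part of that clock if it is frozen, and $0$ otherwise.

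Conversely, every run to $\ell'$ gives a path to a final node. Split its delays where the node changes, and freeze each clock at its last update, or at the start if it is never updated.

It follows that a valuation of shape $\sigma$ is in $S$ exactly when its vector of integer parts is the weight of a path from an initial node to a final node of shape $\sigma$.

**Few cycles.** By Lemma 4.1, these weights are exactly the vectors
$$b+k_1c_1+\dots+k_rc_r\qquad(k_i\in\mathbb N).$$
Here $b$ is the weight of such a path $\pi$ of length less than $n^2$, and each $c_i$ is the weight of a cycle of length at most $n$ through a node of $\pi$.

For a given vector, choose a representation with $r$ minimal. The entries of each $c_i$ lie in $[0,nK]$. If $2^r>(rnK+1)^m$, two distinct sets of indices $I,J$ satisfy $\sum_{i\in I}c_i=\sum_{j\in J}c_j$. We may assume that they are disjoint and that $I\neq\emptyset$.

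Subtract $\min_{i\in I}k_i$ from the coefficients indexed by $I$, and add it to those indexed by $J$. The vector is unchanged and one coefficient becomes zero, contrary to minimality.

So $2^r\le(rnK+1)^m$. Using $\log_2(r+1)\le2\sqrt r$ and $2m\sqrt r\le r/2+2m^2$, we obtain
$$r\le4m^2+2m\log_2(nK),$$
which is polynomial in the size of $\mathcal B$.

**The procedure.** Guess $r$ within this bound, and guess $r$ nodes. Guess $\pi$ arc by arc, checking that it visits these nodes, and record its weight $b$ and its final shape $\sigma$. Then guess a cycle of length at most $n$ through each of the $r$ nodes, and record its weight $c_i$. Nodes, length counters and weights all take polynomially many bits. Output
$$\exists k_1,\dots,k_r\in\mathbb N\ \ \exists f\in[0,1)^m:\quad f\text{ has shape }\sigma\ \wedge\ (w',w+t,t)=b+\sum_{i=1}^rk_ic_i+f .$$
This is a linear system of polynomial size. By (1), the union of the outputs is $R^{\mathcal B}_{\ell,\ell'}$. ∎

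## Appendix B. Proof of Corollary 5.4

We may assume $\ell\ne\ell_0$. Let $\mathcal A'$ be $\mathcal A$ without the edges entering $\ell$. It is cycle-reset. By Proposition 5.1, reachability between two states of $v(\mathcal A')$ is effectively definable in mixed linear arithmetic, with $v$ among the free variables.

A maximal run of $v(\mathcal A)$ avoids $\ell$ exactly in the following three cases. We show that each is definable.

**(a) The run is finite.** This means that some state of $v(\mathcal A')$, either initial or reached from the initial state by a run ending with an edge, enables no edge of $\mathcal A$ after any delay. This is a first-order condition.

**(b) The run takes infinitely many total edges.** Such a run exists exactly when some total edge $e$ of $\mathcal A'$ is enabled both in a reachable state and in a state reachable from the state that $e$ produces. Indeed, the part between two occurrences of $e$ can be repeated forever. This is again a first-order condition.

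**(c) The run takes infinitely many edges, of which finitely many are total.** Some suffix of the run stays in one component $C$ of $(\mathcal A')^\circ$, with all outer atoms keeping constant truth values.

Start the suffix late enough, and measure time from its first state $(\ell_1,w)$. The times it covers then form an interval $J$ of one of three forms: $[0,\infty)$, $\{0\}$, or $[0,\delta)$ with $0<\delta\le1$. Let $F$ be the set of edges it uses. Then

1. $(\ell_1,w)$ is reachable in $v(\mathcal A')$;
2. the outer atoms of $F$ hold at $w+t$ for all $t\in J$;
3. the parameter-free automaton $(\mathcal A')^\circ[C,F]$ has a run from $(\ell_1,w|_{\mathrm{upd}(C)})$ that takes infinitely many edges, all at times in $J$.

Conversely, these three conditions give an infinite run avoiding $\ell$. The first two are first-order in $v$, $w$ and $\delta$.

For the third, add a clock $z$ that is never updated. If $J=\{0\}$, start it at $0$ and guard every edge by $z=0$. If $J=[0,\delta)$, start it at $1-\delta$ and guard every edge by $z<1$. If $J=[0,\infty)$, add no guard.

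The condition now says that a TA has a run with infinitely many edges from a given state. This depends only on the region of that state and can be read off the region graph [AD94]. It is therefore effectively definable. It remains to quantify over $w$ and $\delta$, and to take the finite disjunction over $\ell_1$, $C$, $F$ and the form of $J$.

The set $\mathsf{AF}(\mathcal A,\ell)$ is the complement of the union of the three cases. Its emptiness and universality are decidable, because mixed linear arithmetic is decidable and its non-empty definable sets have rational points. ∎
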